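\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}
\setdefaultenum{1.}{}{}{}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\conf}{\mathfrak{c}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{I\kern-0.5ptI}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\half}{\tfrac12}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\trace}{trace}

\title{Conformal vector potentials and the moment class}
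\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Burstall--Carberry--Hertrich-Jeromin--Pedit identified the moment
  class of a CMC surface in a $3$-dimensional space form with the
  cohomology class of its retraction form.  We give a short proof of
  their theorem by showing that the value of the retraction class on a
  conformal vector field is the value of the moment class on half its
  curl.
\end{abstract}
\maketitle

\section{Introduction}

This note offers a short proof of, and a reason for, a theorem of
Burstall--Carberry--Hertrich-Jeromin--Pedit \cite{BCHP}.  The theorem
compares two conservation laws obeyed by a surface
$x\colon\Sigma\to M$ of constant mean curvature (CMC) in a
$3$-dimensional space form.

One law is due to Kusner \cite{Kus} and Korevaar--Kusner--Solomon
\cite{KKS}.  A Killing field has a flux across each $1$-cycle of
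$\Sigma$, made up of a surface tension term and a pressure term, and
this flux is a homology invariant.  With $\g_M$ the Lie algebra of
Killing fields, the fluxes assemble into the \emph{moment class}
$\mu\in H^1(\Sigma,\R)\otimes\g_M^*$.

The other belongs to the integrable systems theory of isothermic
surfaces \cite{CGS,BS}.  Contracting the trace-free second fundamental
form with a conformal vector field $Z$ gives a closed $1$-form
$\eta(Z)$.  The Lie algebra $\conf_M\cong\fso(4,1)$ of such fields is
identified with its dual by an invariant metric, so the
\emph{retraction form} $\eta$ has a class in
$H^1(\Sigma,\R)\otimes\conf_M$.

According to \cite[Theorem~4.4]{BCHP}, there is an equivariant
isomorphism $S\colon\g_M\to\g_M^*$ for which:
\begin{compactenum}
\item \emph{the class $[\eta]$ lies in $H^1(\Sigma,\R)\otimes\g_M$;}
\item $S[\eta]=\mu$.
\end{compactenum}
Their proof, the only one known to us, computes with bivector valued
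forms in the lightcone model of $M$, and they leave open the problem of
explaining the result.

Our explanation is that the pressure term in the flux of a Killing
field requires a vector potential for that field, and the potential can
be chosen \emph{conformal}.  For this choice, one application of the
Leibniz rule gives
\begin{equation}\label{eq:slogan}
  [\eta(Z)]=\mu(\half\curl Z).
\end{equation}
This step makes no use of the curvature of $M$.  All that remains is a
fact of linear algebra in which the surface plays no part:
\emph{$\half\curl$ is the transpose of $S^{-1}\colon\g_M^*\to\conf_M$.}
Items 1 and 2 then follow together.

The argument dispenses with several ingredients of \cite{BCHP}: the
Codazzi equation and the closedness of $\eta$ for isothermic surfaces
(Proposition~3.1 there), the lightcone formula for $\eta$, the
auxiliary $\g_M$-valued potentials (Lemma~4.1 and Corollary~4.3) and
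the separate proof of Item 1.  We keep their definitions and
normalisations but assume none of their results.

We prove \eqref{eq:slogan} in Section~\ref{sec:law} and the theorem in
Section~\ref{sec:space-forms}.  Section~\ref{sec:examples} contains two
illustrations, on which nothing else depends.

\section{A conservation law for conformal vector fields}
\label{sec:law}

Let $M$ be an oriented Riemannian $3$-manifold with metric $(\,,\,)$,
Levi-Civita connection $\nabla$ and $H^1(M,\R)=H^2(M,\R)=0$.  For a
vector field $Z$, we write $Z^\flat=(Z,\cdot)$, so that $\curl Z$ is
defined by
\begin{equation*}
  \d Z^\flat=i_{\curl Z}\vol_M.
\end{equation*}

Let $x\colon\Sigma\to M$ immerse an oriented surface, with induced
metric $\I$ and area form $\vol_x$.  We view $T\Sigma$ inside $x^*TM$
and denote by $Z^\top$ the tangential part of $Z\circ x$.  Fix the unit
normal $N$ by $\vol_x=x^*(i_N\vol_M)$ and set
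\begin{equation*}
  \II(U,V)=-(\nabla_UN,V),\qquad H=\half\trace\II,\qquad
  \II_0=\II-H\I.
\end{equation*}

A Killing field $Y$ is divergence-free, so there is a $1$-form
$\alpha_Y$ on $M$, unique up to exact forms, with
$\d\alpha_Y=i_Y\vol_M$.  Since $\nabla Y$ is skew, $Y^\top$ has
divergence $2H(Y,N)$ on $\Sigma$, which is to say
$\d i_{Y^\top}\vol_x=2Hx^*\d\alpha_Y$.  For constant $H$, the $1$-form
\begin{equation}\label{eq:moment}
  i_{Y^\top}\vol_x-2Hx^*\alpha_Y
\end{equation}
is therefore closed.  This is the conservation law of \cite{Kus,KKS}.

\begin{defn}[Moment class]
  For $H$ constant, $\mu_x\in H^1(\Sigma,\R)\otimes\g_M^*$ assigns to
  $Y\in\g_M$ the cohomology class of \eqref{eq:moment}.
\end{defn}

\begin{defn}[Retraction form]
  The form $\eta_x\in\Omega^1_\Sigma\otimes\conf_M^*$ assigns to
  $Z\in\conf_M$ the $1$-form $\eta_x(Z)=\II_0(Z^\top,\cdot)$.
\end{defn}

As $\II_0=2\operatorname{Re}\II^{2,0}$, our $\eta_x$ is the form
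$\eta^q_x$ of \cite{BCHP} with $q$ the Hopf differential.  The two
definitions are linked by a pointwise identity:

\begin{prop}\label{th:identity}
  Let $Z$ be a conformal vector field on $M$ and put $Y=\half\curl Z$.
  Then, for any immersion $x$,
  \begin{equation}\label{eq:identity}
    \eta_x(Z)+\d(Z,N)=i_{Y^\top}\vol_x-Hx^*Z^\flat.
  \end{equation}
  If $H$ is constant and $Y$ is Killing, then $\eta_x(Z)$ is closed and
  $[\eta_x(Z)]=\mu_x(Y)$.
\end{prop}
\begin{proof}
  For $U\in T\Sigma$, the Leibniz rule gives
  \begin{equation*}
    \d(Z,N)(U)=(\nabla_UZ,N)-\II(Z^\top,U)
    =(\nabla_UZ,N)-\eta_x(Z)(U)-H(Z,U).
  \end{equation*}
  Since $Z$ is conformal and $U\perp N$, we have
  $(\nabla_UZ,N)=-(\nabla_NZ,U)$, whence
  \begin{equation*}
    (\nabla_UZ,N)=\half\d Z^\flat(U,N)=\vol_M(Y,U,N)=\vol_x(Y^\top,U).
  \end{equation*}
  This proves \eqref{eq:identity}.  For the last assertion, we may take
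  $\alpha_Y=\half Z^\flat$, and then the right side of
  \eqref{eq:identity} is the closed form \eqref{eq:moment}.
\end{proof}

\section{Space forms}
\label{sec:space-forms}

From here on, $M$ is a simply connected $3$-dimensional space form.  We
recall the definition of $S$ and then compute the curl.

\subsection{The lightcone model}

The following description of $M$ is standard
\cite[Chapter~1]{Her}.  For some non-zero $\fq\in\R^{4,1}$, $M$ is a
component of
\begin{equation*}
  \{p\in\R^{4,1}\mid (p,p)=0,\ (p,\fq)=-1\},
\end{equation*}
with $T_pM=\{p,\fq\}^\perp$ and curvature $-(\fq,\fq)$.  Its isometries
are the orthogonal maps that fix $\fq$ and preserve this component.
With $\det$ a unit volume form on $\R^{4,1}$, chosen to match the
orientation of $M$,
\begin{equation}\label{eq:vol}
  \vol_M(u,v,w)=\det(p\wedge\fq\wedge u\wedge v\wedge w),
  \qquad u,v,w\in T_pM.
\end{equation}
Identify $\g=\fso(4,1)$ with $\Wedge^2\R^{4,1}$ by
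$(a\wedge b)c=(a,c)b-(b,c)a$.  Each $Z\in\g$ gives a vector field
\begin{equation}\label{eq:field}
  Z(p)=-Zp-(Zp,\fq)p
\end{equation}
on $M$, and this identifies $\g$ with $\conf_M$ and
$\Wedge^2\fq^\perp$ with $\g_M$.  The non-degenerate form
$(Z_1,Z_2)_\g=\half\trace Z_1Z_2$ satisfies
\begin{equation}\label{eq:pairing}
  (a\wedge b,Z)_\g=-(Za,b).
\end{equation}
We use it to regard $\eta_x$ as $\g$-valued:
$(\eta_x,Z)_\g=\eta_x(Z)$.

\begin{defn}[\cite{BCHP}]
  With $\fo$ any vector for which $(\fo,\fq)=-1$, define
  $S\colon\g_M\to\g_M^*$ by
  \begin{equation*}
    S(X)(Y)=\det(\fo\wedge X\wedge Y).
  \end{equation*}
\end{defn}

The choice of $\fo$ is immaterial because $\Wedge^5\fq^\perp=0$.  Up to
a non-zero scale, $S$ is the wedge product on the bivectors of the
$4$-dimensional space $\fq^\perp$.  It is thus symmetric of signature
$(3,3)$ and, in particular, an isomorphism.  An isometry $g$ multiplies
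both $S$ and $\vol_M$ by $\det g$, so $S$ is equivariant for the
orientation preserving isometries.\footnote{This is the sense in which
  the equivariance in \cite{BCHP} is to be read: an orientation
  reversing isometry changes the sign of $S$.}

\subsection{The curl of a conformal vector field}

\begin{lem}\label{th:curl}
  For $Z\in\g$, the field $\half\curl Z$ is Killing and
  \begin{equation}\label{eq:transpose}
    S(X)(\half\curl Z)=(X,Z)_\g,\qquad\text{for all $X\in\g_M$.}
  \end{equation}
\end{lem}
\begin{proof}
  Since $S$ is non-degenerate, there is $Y\in\g_M$ with
  $S(X)(Y)=(X,Z)_\g$ for all $X\in\g_M$.  We show that
  $Y=\half\curl Z$.

  Let $v,w\in T_pM$, so that $v\wedge w\in\g_M$.  By \eqref{eq:field},
  $Z^\flat=-(Zp,\d p)$.  Using \eqref{eq:pairing} and taking $\fo=p$,
  we get
  \begin{equation*}
    \half\d Z^\flat(v,w)=-(Zv,w)=(v\wedge w,Z)_\g
    =\det(p\wedge v\wedge w\wedge Y).
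  \end{equation*}
  Now $p\wedge\fq\wedge v\wedge w\wedge Y$ vanishes, being a $6$-vector
  in $\R^{4,1}$.  Contract it with $(p,\cdot)$, which kills $p,v,w$,
  sends $\fq$ to $-1$ and sends $Y$ to $Yp=-Y(p)$.  The result is
  \begin{equation}\label{eq:contract}
    p\wedge v\wedge w\wedge Y=p\wedge\fq\wedge Y(p)\wedge v\wedge w.
  \end{equation}
  Thus $\half\d Z^\flat=i_Y\vol_M$, by \eqref{eq:vol}.
\end{proof}

\subsection{The two classes compared}

We can now read off the theorem of \cite{BCHP}.

\begin{thm}\label{th:main}
  Let $x\colon\Sigma\to M$ be a CMC surface in a $3$-dimensional space
  form.  Then $\eta_x$ is closed and
  \begin{compactenum}
  \item $[\eta_x]\in H^1(\Sigma,\R)\otimes\g_M$;
  \item $S[\eta_x]=\mu_x$.
  \end{compactenum}
\end{thm}
\begin{proof}
  Let $Z\in\g$.  By Lemma~\ref{th:curl}, $\half\curl Z$ is Killing, so
  Proposition~\ref{th:identity} shows that $\eta_x(Z)$ is closed and
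  \begin{equation*}
    ([\eta_x],Z)_\g=\mu_x(\half\curl Z)=(S^{-1}\mu_x,Z)_\g.
  \end{equation*}
  The second equality is \eqref{eq:transpose} applied to
  $S^{-1}\mu_x\in H^1(\Sigma,\R)\otimes\g_M$.  As $Z$ is arbitrary,
  $[\eta_x]=S^{-1}\mu_x$, which gives both items.
\end{proof}

\begin{rems}\leavevmode
  \begin{compactenum}
  \item By \eqref{eq:transpose}, $\curl\colon\conf_M\to\g_M$ is onto
    with kernel $\g_M^\perp$.  Hence every Killing field has a
    conformal vector potential, and \eqref{eq:transpose} characterises
    $S$ without reference to a model.  Item 1 of the theorem says that
    $[\eta_x]$ vanishes on the curl-free conformal fields.
  \item Two of our formulae have counterparts in \cite{BCHP}.  Equation
    \eqref{eq:contract} is equivalent to their Lemma~4.2, which they
    prove by expanding decomposable bivectors.  In a space form,
    \eqref{eq:identity} is an intrinsic version of their observation
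    that $\eta_x$ and $\d x\wedge(N+Hx)$ differ by an exact form.
  \item That $\curl Z$ is Killing is classical.  It is Hodge dual to
    the $3$-dimensional case of Tachibana's result \cite{Tac} that, in
    constant curvature, the divergence of a conformal Killing $2$-form
    is a Killing field (see also \cite[\S2]{MS}).  For $M=\R^3$, $S$
    is, up to sign, the Klein form of screw theory \cite{Min}.
  \end{compactenum}
\end{rems}

\section{Examples}
\label{sec:examples}

\subsection{Flux and torque}

In $\R^3$, translations and the dilation are curl-free while, for
$a\in\R^3$,
\begin{equation*}
  \half\curl(a\times p)=a,\qquad
  \half\curl\bigl((a,p)p-\half(p,p)a\bigr)=a\times p.
\end{equation*}
So $[\eta_x]$ records the force on a cycle when evaluated on rotations,
and the torque when evaluated on special conformal fields.  This
accounts for the exchange of rotations and translations noticed in
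\cite{BCHP}.  For $Z=a\times p$, the right side of \eqref{eq:identity}
is $(a,\d x\times(N+Hx))$, the familiar flux, or force, form
\cite{MPT,ST}.

\subsection{Beyond space forms}

Let $M$ be a simply connected homogeneous space $E(\kappa,\tau)$ with
$\tau\neq0$, such as a Berger sphere or the Heisenberg group.  Its
vertical unit Killing field $\xi$ satisfies
$\nabla_v\xi=\tau\,v\times\xi$, so that $\half\curl\xi=-\tau\xi$.  For
$Z=\xi$, \eqref{eq:identity} is one of Daniel's compatibility equations
\cite{Dan}.  Proposition~\ref{th:identity} then gives, for any CMC
surface in $M$,
\begin{equation*}
  [\II_0(\xi^\top,\cdot)]=-\tau\mu_x(\xi),
\end{equation*}
although the Hopf differential need not be holomorphic here.

\end{document}
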